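\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ag}{\mathcal A(\fg)}
\newcommand{\Zg}{\mathcal Z(\fg)}
\newcommand{\tZg}{\widetilde{\mathcal Z}(\fg)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newenvironment{thm}{\textbf{Theorem.}\ \itshape}{\par}
\newenvironment{lem}{\textbf{Lemma.}\ \itshape}{\par}
\newenvironment{cor}{\textbf{Corollary.}\ \itshape}{\par}

\begin{document}

\title{A short proof of Gorelik's theorem on the anticentre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg=\fg_0\oplus\fg_1$ be a Lie superalgebra such that $\dim\fg_1=n$
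and $\fg_0$ acts trivially on $\Lambda^n\fg_1$. A theorem of Gorelik
identifies the anticentre of $\cU(\fg)$ with the centre of $\cU(\fg_0)$.
We deduce it from the Poincar\'e--Birkhoff--Witt theorem by solving
$2^n-1$ homogeneous linear equations in $2^n$ unknowns and comparing
leading terms.

Leading terms also give the Harish-Chandra image of the anticentre in the
basic classical case. They show, moreover, that the ghost centre is the
centralizer of the even part of $\cU(\fg)$ whenever
$\dim[\fg_1,\fg_1]\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg_0$ be a complex Lie algebra. The centre $\cZ(\fg_0)$ of its
enveloping algebra is easily found as a vector space: the leading term of
a central element is an invariant of $\cS(\fg_0)$, and every homogeneous
invariant is such a leading term.

The enveloping algebra of a Lie superalgebra $\fg=\fg_0\oplus\fg_1$
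carries a twisted adjoint action $\ad'$, introduced by Arnaudon, Bauer and
Frappat~\cite{abf}. Its invariants form the \emph{anticentre} $\Ag$.
Assuming that $\Lambda^{top}\fg_1$ is a trivial $\fg_0$-module,
Gorelik~\cite[Theorem 3.3]{g} constructed a linear isomorphism
$\phi:\cZ(\fg_0)\to\Ag$ which multiplies leading terms by a generator of
$\Lambda^{top}\fg_1$. In this paper we prove her theorem, for the same map
$\phi$, by an argument close to the one for Lie algebras.

\subsection{}
The proof in~\cite{g} has three preparatory steps. The $\ad'\fg$-module
$\cU(\fg)$ is shown to be induced from $\fg_0$. Dual bases of $\cU(\fg)$
over $\cU(\fg_0)$ are constructed by recursion. These bases are used to
identify induced modules with coinduced ones. The invariants are then
found by Frobenius reciprocity. The second and third steps belong to the
theory of Frobenius extensions, see Bell and Farnsteiner~\cite{bf}.

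Scheunert and Zhang~\cite[Section 5]{sz} used that theory to find the
invariant of $\cU(\fg)/\cU(\fg)\fg_0$ on which $\phi$ is built. Duflo and
Petracci~\cite{dp} expressed this invariant through the Jacobian of an
exponential map. Sherman~\cite{sh} extended the approach by induced modules
to supersymmetric spaces; see also~\cite{rsss}.

We need none of the three steps. A count of scalar equations gives the
invariant, and an induction on the degree gives the surjectivity of $\phi$.
We keep from~\cite{g} the form of $\phi$ and the congruence~\eqref{lead},
which is used there to compute $\gr\phi(z)$. Our linear form $\tau$ is the
constant term of the Frobenius homomorphism of~\cite{bf,g}, and
Lemma~\ref{tau} is the usual pairing of complementary monomials. The link
between invariants and non-degenerate forms is familiar from integrals in
Hopf algebras~\cite{ls}.

\subsection{Content of the paper}
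Section~\ref{ghost} fixes the notation. The whole proof of the main theorem
is contained in \ref{tau}--\ref{main}.

The remaining sections are complements, and treat the two other results
announced in the abstract of~\cite{g}. In Section~\ref{basic} we find the
Harish-Chandra image of $\Ag$ for basic classical $\fg$, without Shapovalov
determinants or annihilators of Verma modules. In Section~\ref{centr} we
show that the ghost centre is the centralizer of $\cU(\fg)_{\bar0}$ if
$\dim[\fg_1,\fg_1]\geq2$. In~\cite{g} this is obtained for basic classical
$\fg$ from the Kac--Sergeev description of the centre, which we do not use.
Section~\ref{quest} answers a question raised in~\cite{g}.

\section{Ghost centre}\label{ghost}
The ground field is $\CC$, and $\fg=\fg_0\oplus\fg_1$ is a Lie superalgebra
with $n:=\dim\fg_1<\infty$. Write $\cU$ for $\cU(\fg)$, $\Zg$ for its
supercentre, and $d(u)$ for the parity of a homogeneous element $u$.

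\subsection{}
Twisting the right action of $\cU$ on itself by the parity automorphism
turns the adjoint representation into the representation
$$(\ad'g)u=gu-(-1)^{d(g)(d(u)+1)}ug\qquad(g\in\fg,\ u\in\cU).$$
We extend it to an action of $\cU$. It agrees with $\ad$ on $\fg_0$. The
\emph{anticentre} $\Ag$ is the space of $\ad'\fg$-invariants, and the
\emph{ghost centre} is $\tZg:=\Zg+\Ag$.

\subsection{}
Let $\cF^k$ be the canonical filtration of $\cU$, with $\cF^{-1}=0$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem, the associated graded algebra is
$\cS(\fg)=\Lambda\fg_1\otimes\cS(\fg_0)$. Denote by $\gr u$ the leading
term of $u$. For $x\in\fg_1$ one has $(\ad'x)u=2xu-(\ad x)u$, so
\begin{equation}\label{lead}
(\ad'x)u\equiv2xu\pmod{\cF^k}\qquad(x\in\fg_1,\ u\in\cF^k).
\end{equation}

\subsection{}
Fix a basis $x_1,\dots,x_n$ of $\fg_1$ and put $I:=\{1,\dots,n\}$. For
$J\subseteq I$ let $x_J\in\cU$ be the product of the $x_j$, $j\in J$, in
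increasing order. Set $\omega:=\gr x_I\in\Lambda^n\fg_1$. The PBW theorem,
with the even factors written last or first, gives
\begin{equation}\label{pbw}
\cU=\cU\fg_0\oplus\bigoplus_{J}\CC x_J,\qquad
\cU\fg=\fg_0\cU\oplus\bigoplus_{J\neq\emptyset}\CC x_J.
\end{equation}

\section{Anticentre $\Ag$}\label{anti}
Assume that $\Lambda^n\fg_1$ is a trivial $\fg_0$-module. Let
$\tau(u)\in\CC$ be the coefficient of $x_I$ in the first
decomposition~\eqref{pbw} of $u\in\cU$. Thus $\tau$ vanishes on $\cU\fg_0$
and, by PBW, on $\cF^{n-1}$.

\subsection{}\label{tau}
\begin{lem}
{\rm(i)} One has $\tau(\fg_0\cU)=0$.

{\rm(ii)} If $\tau(x_Ku)=0$ for all $K\subseteq I$, then $u\in\cU\fg_0$.
\end{lem}

\begin{proof}
(i) For $h\in\fg_0$ one has $[h,x_J]\in\cF^{n-1}$. This is clear for
$J\neq I$, and for $J=I$ it is our assumption. Hence
$\tau(hx_J)=\tau(x_Jh)=0$. Also $\tau(h\,\cU\fg_0)=0$.

(ii) Suppose that $u\notin\cU\fg_0$ and write $u\equiv\sum c_Jx_J$ modulo
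$\cU\fg_0$. Choose $J$ of largest cardinality with $c_J\neq0$, and put
$K:=I\setminus J$. Any other $J'$ with $c_{J'}\neq0$ either has fewer
elements than $J$, or has as many and meets $K$. In both cases
$x_Kx_{J'}\in\cF^{n-1}$. Since $x_Kx_J\equiv\pm x_I$ modulo $\cF^{n-1}$, we
get $\tau(x_Ku)=\pm c_J\neq0$.
\end{proof}

\subsection{}\label{v}
\begin{lem}
There is an element $v=x_I+\sum_{J\neq I}c_Jx_J$, with $c_J\in\CC$, such
that $\fg v\subseteq\cU\fg_0$.
\end{lem}

\begin{proof}
The $2^n-1$ homogeneous linear equations
$$\tau(x_Kv)=0,\qquad\emptyset\neq K\subseteq I,$$
have a non-zero solution $v$ in the $2^n$-dimensional space spanned by the
$x_J$. By Lemma~\ref{tau}(ii), $\tau(v)\neq0$, so we may take $\tau(v)=1$.
The equations, Lemma~\ref{tau}(i) and~\eqref{pbw} give $\tau(\cU\fg v)=0$.
Now Lemma~\ref{tau}(ii) gives $\fg v\subseteq\cU\fg_0$.
\end{proof}

\subsection{}\label{main}
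\begin{thm}
Assume that $\Lambda^n\fg_1$ is a trivial $\fg_0$-module. Then
$\phi:z\mapsto(\ad'v)z$ is a linear isomorphism of $\cZ(\fg_0)$ onto $\Ag$,
and $\gr\phi(z)=2^n\omega\gr z$.
\end{thm}

\begin{proof}
An element $z\in\cZ(\fg_0)$ is killed by $\ad'(\cU\fg_0)$, so
$\phi(z)\in\Ag$ by Lemma~\ref{v}. If $z\neq0$ has degree $k$,
then~\eqref{lead} gives $\phi(z)\equiv2^nx_Iz$ modulo $\cF^{n+k-1}$. Hence
$\gr\phi(z)=2^n\omega\gr z\neq0$, and $\phi$ is injective.

Take a non-zero $a\in\Ag$. By~\eqref{lead}, $x\gr a=0$ for all $x\in\fg_1$.
Therefore $\gr a=\omega p$ for some homogeneous $p\in\cS(\fg_0)$. Since
$\gr a$ and $\omega$ are $\fg_0$-invariant, so is $p$. The symmetrization
map $\cS(\fg_0)\to\cU(\fg_0)$ commutes with $\ad\fg_0$, so it sends $p$ to
an element $z\in\cZ(\fg_0)$ with $\gr z=p$. Then $a-2^{-n}\phi(z)$ lies in
$\Ag$ and has smaller degree than $a$. By induction on the degree, $\phi$
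is surjective.
\end{proof}

\subsection{Remarks}

\subsubsection{}
The map of~\cite[3.3]{g} is $z\mapsto(\ad'v_\emptyset)z$. Here
$v_\emptyset$ is defined by $\iota(x_Kv_\emptyset)=\delta_{K,\emptyset}$,
where $\iota(\sum u_Jx_J)=u_I$ for $u_J\in\cU(\fg_0)$. By
Lemma~\ref{tau}(i), $\tau(u)$ is the constant term of $\iota(u)$. Thus
$\tau(x_K(v-v_\emptyset))=0$ for all $K$, and $v-v_\emptyset\in\cU\fg_0$ by
Lemma~\ref{tau}(ii). So the two maps are equal. In particular, $\phi(1)$ is
the element $T$ of~\cite{g}.

\subsubsection{}
Suppose, more generally, that $\fg_0$ acts on $\Lambda^n\fg_1$ by a
character $\chi$. Replace $\cU\fg_0$ throughout by the left ideal generated
by the elements $h+\chi(h)$, $h\in\fg_0$. Lemma~\ref{tau}(i) still holds,
since
$$\tau(hx_J)=\tau([h,x_J])+\tau(x_Jh)
=\chi(h)\delta_{J,I}-\chi(h)\delta_{J,I}=0.$$
The same proof then identifies $\Ag$ with the space of $z\in\cU(\fg_0)$
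such that $[h,z]=-\chi(h)z$ for all $h\in\fg_0$.

\section{The case of basic classical Lie superalgebras}\label{basic}
In this section we recover~\cite[Corollary 4.2.4]{g}. The sign argument
in~\ref{incl} and the filtration in~\ref{top} come from~\cite[4.2]{g}.
Passing between Borel subalgebras by odd reflections is a standard method,
see~\cite{mu}. For the case $z=1$ of Lemma~\ref{top}, compare~\cite{sh}.

\subsection{Notation}
In \ref{incl} and \ref{top}, $\fg$ is either $\gl(\ell|\ell)$ or a basic
classical Lie superalgebra other than $\mathfrak{psl}(\ell|\ell)$. The
$\fg_0$-module $\fg_1$ is symplectic, so $n$ is even and Theorem~\ref{main}
applies. The space $\Ag$ is $\mathbb Z_2$-graded and its leading terms are
even. Hence its elements are even; they commute with $\fg_0$ and
anticommute with $\fg_1$.

Let $\fh$ be a Cartan subalgebra of $\fg_0$ and $W$ the Weyl group. For a
root $\alpha$ let $e_\alpha$ be a root vector and $d(\alpha)$ its parity,
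and define $h_\alpha\in\fh$ by $\lambda(h_\alpha)=(\lambda,\alpha)$. For a
positive system $\Sigma$ let $\Sigma_1$ be its set of odd roots. Let
$\rho_\Sigma$ be the half-sum of its even roots minus the half-sum of its
odd roots, and put $t_\Sigma:=\prod_{\alpha\in\Sigma_1}h_\alpha$. Let
$\cP_\Sigma:\cU\to\cS(\fh)$ be the projection along
$\fn^-\cU+\cU\fn^+$, where $\fg=\fn^-\oplus\fh\oplus\fn^+$ is the
triangular decomposition given by $\Sigma$.

We use the following standard facts on roots, see~\cite{mu}.
\begin{itemize}
\item[(a)] Root spaces are one-dimensional, and $[e_\alpha,e_{-\alpha}]$ is
a non-zero multiple of $h_\alpha$. No two roots of $\Sigma_1$ are
proportional.
\item[(b)] Every odd root is simple in some positive system. If $\alpha$ is
simple in $\Sigma$, then $2(\rho_\Sigma,\alpha)=(\alpha,\alpha)$.
\item[(c)] Any two positive systems are joined by steps
$\Sigma\mapsto\Sigma'$, each of which negates the multiples of one simple
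root $\alpha$. If $(\alpha,\alpha)\neq0$, then $\Sigma'=s_\alpha\Sigma$.
Otherwise $\alpha$ is odd, $e_{-\alpha}^2=0$ and
$\rho_{\Sigma'}=\rho_\Sigma+\alpha$.
\end{itemize}

\subsection{}\label{incl}
For $a\in\Ag$ set $p_\Sigma(\lambda):=\cP_\Sigma(a)(\lambda-\rho_\Sigma)$.
This is the scalar by which $a$ acts on any $\Sigma$-highest vector of
weight $\lambda-\rho_\Sigma$.

\begin{lem}
One has $p_\Sigma\in t_\Sigma\cS(\fh)^W$.
\end{lem}

\begin{proof}
Since $a$ is $\fg_0$-invariant, $p_{w\Sigma}=wp_\Sigma$ for $w\in W$.
Consider a step as in (c). We claim that
$p_{\Sigma'}=(-1)^{d(\alpha)}p_\Sigma$, and that $h_\alpha$ divides
$p_\Sigma$ if $\alpha$ is odd.

Let $m$ be the highest vector of the Verma module of $\Sigma$-highest
weight $\lambda-\rho_\Sigma$. For an odd integer $k>0$ put
$m_k:=e_{-\alpha}^km$. Then $am_k=(-1)^{d(\alpha)}p_\Sigma(\lambda)m_k$.
For weight reasons, $e_\gamma m_k=0$ for all $\gamma\in\Sigma$ not
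proportional to $\alpha$. Moving $e_\alpha$ past $e_{-\alpha}^k$ shows that
$e_\alpha m_k=0$ if $2(\lambda,\alpha)=k(\alpha,\alpha)$.

Let $(\alpha,\alpha)\neq0$. For a Zariski dense set of $\lambda$, some
$m_k$ is a non-zero $\Sigma$-highest vector of weight
$s_\alpha\lambda-\rho_\Sigma$. Hence
$s_\alpha p_\Sigma=(-1)^{d(\alpha)}p_\Sigma$, which gives both claims.

Let $(\alpha,\alpha)=0$. Then $m_1$ is a non-zero $\Sigma'$-highest vector
of weight $\lambda-\rho_{\Sigma'}$, so $p_{\Sigma'}=-p_\Sigma$. On the
hyperplane $(\lambda,\alpha)=0$ it is also $\Sigma$-highest, so there
$p_\Sigma(\lambda-\alpha)=-p_\Sigma(\lambda)$. This hyperplane is stable
under translation by $\alpha$, and an antiperiodic polynomial is zero. Thus
$h_\alpha$ divides $p_\Sigma$.

Clearly $t_{\Sigma'}=(-1)^{d(\alpha)}t_\Sigma$. So $p_\Sigma/t_\Sigma$ does
not depend on $\Sigma$, and is therefore $W$-invariant. Moreover $p_\Sigma$
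is independent of $\Sigma$ up to sign. By (b) it is divisible by $h_\alpha$
for every odd root $\alpha$, and by (a) it is divisible by $t_\Sigma$.
\end{proof}

\subsection{}\label{top}
Let $p\mapsto\overline p$ be the homomorphism $\cS(\fg_0)\to\cS(\fh)$ which
fixes $\fh$ and kills the even root vectors. By Chevalley's theorem it maps
$\cS(\fg_0)^{\fg_0}$ isomorphically onto $\cS(\fh)^W$. Choose the odd root
vectors as a basis of $\fg_1$, in such a way that
$[e_\alpha,e_{-\alpha}]=h_\alpha$ for $\alpha\in\Sigma_1$ and
$x_I=\prod_{\alpha\in\Sigma_1}e_\alpha e_{-\alpha}$.

\begin{lem}
For non-zero $z\in\cZ(\fg_0)$, the leading term of $\cP_\Sigma(\phi(z))$ is
$2^{n/2}\,t_\Sigma\,\overline{\gr z}$.
\end{lem}

\begin{proof}
Filter $\cU$ by giving $\fg_1$ degree $1$ and $\fg_0$ degree $2$. The
projection $\cP_\Sigma$ respects this filtration, and $\fg_0$ is central in
the associated graded algebra. The graded map of $\cP_\Sigma$ factors
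through the quotient $R$ of this algebra by the even root vectors. In $R$,
odd root vectors $e_\alpha,e_\beta$ anticommute unless $\alpha+\beta=0$. If
$\alpha\in\Sigma_1$ and an even element $u\in R$ commutes with
$e_{\pm\alpha}$, then
$$(\ad'e_\alpha)(\ad'e_{-\alpha})u
=2(e_\alpha e_{-\alpha}-e_{-\alpha}e_\alpha)u
=2(h_\alpha-2e_{-\alpha}e_\alpha)u.$$
Let $\gr z\in\cS^k(\fg_0)$. Then $\phi(z)$ has degree at most $n+2k$, and
only the term $x_I$ of $v$ contributes in this degree. Its contribution in
$R$ is
$\overline{\gr z}\prod_{\alpha\in\Sigma_1}2(h_\alpha-2e_{-\alpha}e_\alpha)$.
This projects to $2^{n/2}\,t_\Sigma\,\overline{\gr z}$, which is non-zero.
\end{proof}

\subsection{}
For $\mathfrak{psl}(\ell|\ell)$, take the positive systems and root vectors
inherited from $\gl(\ell|\ell)$.

\begin{cor}
If $\fg$ is basic classical, then $a\mapsto p_\Sigma$ is a linear bijection
$\Ag\to t_\Sigma\cS(\fh)^W$. It sends $\phi(1)$ to $2^{n/2}t_\Sigma$.
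\end{cor}

\begin{proof}
Both lemmas hold for $\fg=\mathfrak{psl}(\ell|\ell)$ as well. The proof of
Lemma~\ref{top} is unchanged. The equations of Lemma~\ref{v} are the same
for $\gl(\ell|\ell)$, $\mathfrak{sl}(\ell|\ell)$ and $\fg$. So, by
Theorem~\ref{main}, every element of $\Ag$ is the image of an element of
$\mathcal A(\gl(\ell|\ell))\cap\cU(\mathfrak{sl}(\ell|\ell))$, and
Lemma~\ref{incl} passes to the quotient.

The map is injective by Theorem~\ref{main} and Lemma~\ref{top}. By the same
lemma, every non-zero homogeneous element of $t_\Sigma\cS(\fh)^W$ is the
leading term of an element of the image. Surjectivity follows by induction
on the degree. Finally, $\phi(1)$ is sent to a multiple of $t_\Sigma$ with
leading term $2^{n/2}t_\Sigma$.
\end{proof}

\section{The centralizer of the even part}\label{centr}
Here $\fg$ is as in Section~\ref{ghost}, with no condition on
$\Lambda^n\fg_1$. Set $\fk:=[\fg_1,\fg_1]$. This is a finite dimensional
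ideal of $\fg_0$. The passage from $a$ to $b$ below is modelled on the
Miyashita action for strongly graded rings~\cite{mi}.

\subsection{}\label{cancel}
Let $C$ be the centralizer of $\cU_{\bar0}$ in $\cU$. Let $C_\pm$ consist
of those $c\in C$ for which $cy=\pm yc$ for all $y\in\cU_{\bar1}$.
Separating even and odd components, one sees that $\tZg=C_++C_-$.

A non-zero $h\in\fk$ is not a zero divisor in $\cS(\fg)$, hence not in
$\cU$. It is also a sum of products of two odd elements. So, if
$\fk\neq0$, then $u\,\cU_{\bar1}=0$ implies $u=0$.

\subsection{}\label{thmC}
\begin{thm}
If $\dim\fk\geq2$, then $C=\tZg$.
\end{thm}

\begin{proof}
Take $a\in C$. Write $h\in\fk$ as $\sum y_iy_i'$ with $y_i,y_i'$ odd, and
put $f(h):=\sum y_iay_i'$. For odd $y$ the element $a$ commutes with
$y_i'y$, so
\begin{equation}\label{f}
f(h)y=hya\qquad(y\in\cU_{\bar1}).
\end{equation}
By~\ref{cancel} this identity determines $f(h)$. It follows that
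$f:\fk\to\cU$ is well defined and linear, and that
\begin{equation}\label{cocycle}
hf(h')-h'f(h)=f([h,h'])\qquad(h,h'\in\fk).
\end{equation}

We claim that there is $b\in\cU$ with $f(h)=hb$ for all $h$. Each of the
maps $f_b(h):=f(h)-hb$ satisfies~\eqref{cocycle}. Choose $b$ such that
$f_b(\fk)\subseteq\cF^k$ with $k\geq-1$ as small as possible. Suppose that
$k\geq0$, and let $q(h)$ be the class of $f_b(h)$ in $\cS^k(\fg)$.
By~\eqref{cocycle}, $hq(h')=h'q(h)$ for all $h,h'\in\fk$. The algebra
$\cS(\fg)$ is free over the polynomial ring $\cS(\fg_0)$. Taking $h,h'$
linearly independent, we get $q(h)=hr$ with $r\in\cS^{k-1}(\fg)$.
Cancelling this $h$, we get $q(h')=h'r$ for every $h'\in\fk$. Adding to $b$
a lift of $r$ lowers $k$, a contradiction. This proves the claim.

Cancelling $h$ in~\eqref{f} gives $by=ya$ for all odd $y$. Hence, for even
$u$ and odd $y,y'$,
$$buy=uya=uby,\qquad y'by=y'ya=ay'y.$$
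By~\ref{cancel}, $bu=ub$ and $y'b=ay'$. Therefore $a\pm b\in C_\pm$, and
$a\in\tZg$.
\end{proof}

\section{Questions}\label{quest}

\subsection{}
Gorelik~\cite[5.1]{g} asked whether $C=\tZg$ whenever $\Lambda^n\fg_1$ is a
trivial $\fg_0$-module. Theorem~\ref{thmC} gives a positive answer if
$\dim\fk\geq2$. Without this condition the answer is negative.

Indeed, $\fg=\gl(1|1)$ has a basis of even elements $N,E$ and odd elements
$x,y$, with non-zero brackets $[N,x]=x$, $[N,y]=-y$ and $[x,y]=E$. Here
$\Lambda^2\fg_1$ is trivial and $N\in C$. One has $v=xy$, so $\Ag$ lies in
the ideal $\cU y\,\cU$, which does not contain $x$. If $N$ were $z+a$ with
$z\in\Zg$ and $a\in\Ag$, then $x=[N,x]=[a,x]$ would lie in this ideal.
Hence $N\notin\tZg$.

\subsection{}
For which Lie superalgebras with $\dim\fk\leq1$ does the equality $C=\tZg$
hold?

\end{document}
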